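# Exact correspondence between grey-body factors and quasinormal frequencies for rotating black holes, including superradiance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known relation between grey-body factors and quasinormal modes of rotating black holes is a truncated WKB series, and it fails for superradiant waves. We remove both restrictions for a massless scalar field on parametrized, asymptotically flat, non-extremal black holes with a separable wave equation. For every multipole number $\ell$ we express the grey-body factor exactly through the quasinormal frequencies, including those behind the branch cut. For large $\ell$ and a single potential barrier we also give a closed formula that uses only the first $N$ ordinary overtones. Its relative error is $O(\ell^{1-2N})$ near the top of the barrier. With $N$ proportional to $\ell$ the error is exponentially small, also in the superradiant range.

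## I. Introduction

A wave falling on a black hole is partly absorbed and partly scattered by the surrounding potential barrier. The absorbed fraction $\Gamma$ is the grey-body factor, which also filters the Hawking radiation. If the horizon rotates with angular velocity $\Omega_H$, waves with $0<\omega<m\Omega_H$ are amplified and $\Gamma$ is negative.

Quasinormal modes are the damped free oscillations of the same field. Konoplya and Zhidenko wrote $\Gamma=1/(1+e^{2\pi i\mathcal K})$ and expressed $\mathcal K$ through the two lowest modes, up to terms $O(\ell^{-3})$. They derived this for spherical black holes [1] and tested it numerically for rotating ones [2] (see [3] for a review). Huang and Li gave a WKB derivation for Kerr black holes and confirmed the failure in the superradiant regime [4]. A recent model covers that regime with coefficients fitted to numerical data [5], and the eikonal profile has been related to the whole tower of eikonal overtones [6]. Exact products over quasinormal modes are known for anti-de Sitter black branes [7]. In the presence of a branch cut they require its discontinuity as further input, and an asymptotically flat analogue was posed as an open problem in [8].

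Ref. [2] excludes superradiance, leaves the higher orders and their convergence open, and asks whether a correspondence exists beyond the WKB approximation. We address all three points by writing

$$\Gamma(\omega)=\frac{1-e^{-2\pi(\omega-m\Omega_H)/\kappa}}{F(\omega)},\qquad F=1+e^{2\pi i\mathcal K},\tag{1}$$

where $\kappa$ is the surface gravity. We will show that $F$ is determined exactly by the quasinormal frequencies, Eq. (17). We will also show that, at large $\ell$, $\mathcal K$ is analytic from the overtones down through the superradiant range and equals exactly $n+\frac12$ at the $n$th overtone. Interpolation then gives the correspondence to all orders, Eq. (20), with a proved error bound.

Several tools come from earlier work. Scattering data were related to monodromy in [9–11], and expressions with a thermal numerator as in (1) occur at large imaginary frequency [9, 10]. Rigorous quantization rules were obtained for Kerr–de Sitter modes in [12], and for Schwarzschild overtones with $n$ proportional to $\ell$ in [13]. The summation in (17) adapts Carleman's method of quenching functions [14].

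Section II specifies the metric and the wave equation. Section III establishes the analytic properties of $F$. Section IV derives the two forms of the correspondence, and the Conclusions discuss their limits.

## II. Parametrized metric and wave equation

We use the separable subclass [16] of the Konoplya–Rezzolla–Zhidenko metrics [15] considered in [2]:

$$ds^2=-\frac{\Delta}{\Sigma}(dt-a\sin^2\theta\,d\varphi)^2+\frac{\sin^2\theta}{\Sigma}(P\,d\varphi-a\,dt)^2+\Sigma\Big(\frac{R_B^2}{\Delta}dr^2+d\theta^2\Big).$$

Here $a\ge0$, $P=r^2+a^2$, $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2R_N$. We assume throughout that:

- $R_N(r)$ and $R_B(r)$ are real analytic for $r\ge r_0$, and analytic in $1/r$ at infinity, where both equal 1.
- $R_B>0$, while $R_N$ has a simple zero at the horizon $r_0$ and is positive outside it.
- $a^2\Delta<P^2$, which means that the azimuthal circles are spacelike.

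The first assumption holds for any truncated continued fraction without poles in $r\ge r_0$. All three hold for the Kerr metric with $a<M$.

For $\Phi=e^{-i\omega t+im\varphi}P^{-1/2}\psi(r)S(\theta)$, the equation $\Box\Phi=0$ separates into

$$\psi''+\big[(\omega-m\Omega)^2-\lambda U-V\big]\psi=0,\tag{2}$$

$$\frac1{\sin\theta}\frac{d}{d\theta}\Big(\sin\theta\frac{dS}{d\theta}\Big)+\Big[\lambda-\Big(a\omega\sin\theta-\frac m{\sin\theta}\Big)^2\Big]S=0.\tag{3}$$

Primes refer to the tortoise coordinate, $dx=PR_B\,dr/\Delta$, and

$$\Omega=\frac aP,\qquad U=\frac{\Delta}{P^2},\qquad V=\frac{(\sqrt P)''}{\sqrt P}.$$

Near the horizon $r-r_0\propto e^{2\kappa x}$. We write $\Omega_H=\Omega(r_0)$ and $k=\omega-m\Omega_H$. The third assumption gives $\sup a^2U<1$.

Up to a constant shift of $\lambda$, problem (3) is self-adjoint with simple spectrum when $\omega^2$ is real. Its eigenvalue $\lambda_{\ell m}(\omega)$ is therefore holomorphic near the real and imaginary axes. Elsewhere it has branch points, which we shall have to avoid.

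## III. Analytic methods

Below, $c$ and $C$ denote positive constants that may change from line to line, and $\mathcal W(f,g)=fg'-f'g$.

### A. Quasinormal modes and grey-body factors

Let $\psi_t\sim e^{-ikx}$ be the Frobenius solution at the horizon. Let $\psi_i\sim e^{-i\omega x}$ and $\psi_o\sim e^{i\omega x}$ be the solutions that decay at large $|r|$ on the rays $\arg x=\mp\pi/2-\arg\omega$, respectively. They are entire in $\lambda$ and holomorphic on the Riemann surface of $\ln\omega$. With the notation $f^*(\omega,\lambda)=\overline{f(\bar\omega,\bar\lambda)}$ we have

$$\psi_t=A_i\psi_i+A_o\psi_o,\qquad \psi_t^*=A_o^*\psi_i+A_i^*\psi_o,\qquad A_iA_i^*-A_oA_o^*=\frac k\omega.\tag{4}$$

The last identity expresses the constancy of the Wronskian. For $\omega>0$ it gives $\Gamma=1-|A_o/A_i|^2=k/(\omega A_iA_i^*)$.

The Frobenius series has at most simple poles, at $k=-i\kappa,-2i\kappa,\dots$, so $J=A_i/(-ik/\kappa)!$ is holomorphic. The quasinormal frequencies are the zeros of $J(\omega,\lambda_{\ell m}(\omega))$. Away from the listed values of $k$ this is the usual condition $A_i=0$.

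Thus the first equality in (1) holds with

$$F=(1-e^{-2\pi k/\kappa})\frac\omega kA_iA_i^*=\frac{2\pi\omega}{\kappa}e^{-\pi k/\kappa}JJ^*.\tag{5}$$

The zeros of $F$ are exactly the quasinormal frequencies and their complex conjugates.

Now continue $\psi_i$ once clockwise around $r_0$, and call the result $\hat\psi_i$. This shifts $x$ by $-i\pi/\kappa$, so it multiplies $\psi_t$ by $e^{-\pi k/\kappa}$ and $\psi_t^*$ by $e^{\pi k/\kappa}$. By (4), $\psi_i=(\omega/k)(A_i^*\psi_t-A_o\psi_t^*)$. The coefficient of $\psi_i$ in $\hat\psi_i$ is therefore

$$\frac\omega k\big(e^{-\pi k/\kappa}A_iA_i^*-e^{\pi k/\kappa}A_oA_o^*\big)=e^{\pi k/\kappa}(1-F).$$

Hence

$$F-1=-e^{-\pi k/\kappa}\,\frac{\mathcal W(\hat\psi_i,\psi_o)}{2i\omega}.\tag{6}$$

This exact expression can be evaluated on a contour that stays away from the horizon. For this reason the superradiant threshold causes no difficulty.

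### B. Error bounds on complex paths

For a large parameter $L$, put $w=\omega/L$, $\mu=m/L$ and $\Lambda=\lambda/L^2$. Equation (2) becomes

$$\psi''+(L^2p^2-V)\psi=0,\qquad p^2=(w-\mu\Omega)^2-\Lambda U.$$

Let $\chi=\int p\,dx$. We call a path *progressive* if $p$ stays away from zero and $\operatorname{Im}d\chi\ge c|d\chi|$ along it.

We use the Liouville–Green theorem ([17], Ch. 6, Theorem 11.1). Suppose that $p$, $p'$ and $\int|p^{-1/2}(p^{-1/2})''-V/p|\,|dx|$ are bounded on a progressive path. Then the solution that matches $p^{-1/2}e^{-iL\chi}$ at the initial point satisfies

$$\psi=p^{-1/2}e^{-iL\chi}\big[1+O(L^{-1})\big],\qquad \psi'=-iLp^{1/2}e^{-iL\chi}\big[1+O(L^{-1})\big]\tag{7}$$

uniformly on the path. If the path starts at infinity, this is the solution that decays there. The solution $p^{-1/2}e^{iL\chi}$ is controlled in the same way on the reversed path.

Our paths consist of a compact part and of rays on which $p$ tends to a nonzero constant and the above integral converges. A small change of $(w,\mu,\Lambda)$ changes $p$ by a uniformly small relative amount. Consequently, *a path that is progressive for real parameters gives (7) in a complex neighbourhood of those parameters that does not depend on $L$.*

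### C. Large frequency at fixed multipole number

Fix $\ell$ and $m$, and define the region $\mathcal P$ by

$$ir_0\omega=\xi+\xi^{2/3},\qquad \operatorname{Re}\xi>\xi_0,$$

with $\xi_0$ large. The map is one-to-one because the derivative of its right side has positive real part. The region is the lower half-plane with a margin of width about $|\omega|^{2/3}$ removed. We take $-\pi<\arg\omega<0$ in it.

**Angular eigenvalue.** *For large $\xi_0$, the function $\lambda_{\ell m}$ continues holomorphically from the imaginary axis to the closure of $\mathcal P$, and there*

$$\lambda_{\ell m}=a^2\omega^2+O(\omega).\tag{8}$$

This is trivial for $a=0$. Otherwise put $\gamma=ia\omega$, so that $\operatorname{Re}\gamma\ge c|\gamma|^{2/3}$. Write $\lambda=a^2\omega^2-2am\omega+b\gamma$, with $b$ in a fixed disc. In terms of $s=\gamma(1-\sin\theta)$ and $u=(\sin\theta\cos\theta)^{1/2}S$, Eq. (3) reads

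$$u_{ss}=(1+\varepsilon)u,\qquad \varepsilon=-\frac{b}{s(2-s/\gamma)}+\frac{v(1-s/\gamma)}{\gamma^2},$$

where

$$v(\sigma)=\frac{m^2}{\sigma^2(1-\sigma^2)}+\frac{g_{\sigma\sigma}}g,\qquad g=\sigma^{1/2}(1-\sigma^2)^{1/4}.$$

For $|s|\le|\gamma|$ we have $|\varepsilon|\le C(|s|^{-1}+|s|^{-2}+|\gamma-s|^{-2})$. The ratio $\rho=(u_s+u)/(u_s-u)$ obeys

$$\rho_s=2\rho-\tfrac12\varepsilon(1-\rho)^2.$$

It follows that $|\rho|\le\frac12$ is preserved along any segment whose unit tangent has real part less than $-2|\varepsilon|$.

Take the solution regular at $\theta=0$. As $\gamma\to\infty$ at fixed $y=\gamma-s$, it tends, after normalization, to the Bessel solution $\sqrt y\,I_{|m|}(y)$. Thus $|\rho|<\frac12$ at $s=\gamma-s_0$ for a large fixed $s_0$.

With $h=\frac13\operatorname{Re}\gamma$, follow the polygon with vertices $\gamma-s_0$, $\gamma-h$, $h$, $s_0$. On its first and last sides the tangent is $-1$ and $\varepsilon$ is small. On the middle side the tangent has real part at most $-h/|\gamma|$, while $|\varepsilon|\le C/h$. Since $h^2/|\gamma|\to\infty$, we obtain $|\rho|\le\frac12$ on the whole polygon.

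Normalize the solution by $u-u_s=1$ at $s_0$. Any limit of $u$ as $\gamma\to\infty$ solves

$$u_{ss}=\Big(1-\frac b{2s}-\frac3{16s^2}\Big)u$$

and has $|\rho|\le\frac12$ for all $s\ge s_0$. It is therefore the normalized decaying Whittaker function $W_{b/4,1/4}(2s)$. By compactness the convergence is uniform in $b$.

An even eigenfunction occurs when the coefficient of the Frobenius solution $s^{3/4}$ vanishes, and an odd one when that of $s^{1/4}$ vanishes. For the Whittaker function these coefficients have simple zeros at $b=1,5,\dots$ and $b=3,7,\dots$, respectively ([18], §13.14). By Hurwitz's theorem, near each of these values there is exactly one root $b(\gamma)$, and it is holomorphic in $\gamma$. For $\gamma>0$ it is classical that $\lambda_{\ell m}$ has $b\to2(\ell-|m|)+1$ ([18], §30.9). This identifies the branch and proves (8).

**Growth and decay.** *For some $\delta>0$, the following bounds hold in $\mathcal P$:*

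$$|F|\le e^{C|\omega|}\quad\text{everywhere},\qquad |F-1|\le Ce^{-c|\omega|}\quad\text{for }-\delta<\arg\omega<0.\tag{9}$$

Take $L=|\omega|$. On their defining rays, $\psi_i$ and $\psi_o$ obey (7) down to a fixed large $|r|$. From there they reach a common point, with or without the circuit around $r_0$, along paths of bounded length that avoid the singularities of (2). By Gronwall's inequality they and their derivatives grow at most by a factor $e^{CL}$ on these paths. Equation (6) then gives the first bound.

For the second bound, (8) shows that $(w,\mu,\Lambda)$ is close to $(1,0,a^2)$. At that point $p^2=1-a^2U>0$ on the whole real line. Hence $\chi$ is a conformal coordinate on a thin strip around this line, and it is real on the line.

Choose a point $x_*$ in the strip with $\operatorname{Im}\chi=-\eta<0$. It can be reached progressively from either end, by arriving along a ray parallel to $\arg x=-\pi/4$ or $-3\pi/4$ and then rising slowly inside the strip. The second ray is allowed because the coefficients of (2) are holomorphic in $e^{2\kappa x}$ near the horizon.

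By (7), for nearby parameters, $\psi_i$, $\psi_t$ and their derivatives are $O(e^{-\eta L/2})$ at $x_*$. Hence $A_o=\mathcal W(\psi_i,\psi_t)/(2i\omega)$ is exponentially small. The neighbourhood contains the conjugate parameters, so the same holds for $A_o^*$. The second bound now follows from (4) and (5), which give

$$F-1=(1-e^{-2\pi k/\kappa})\frac\omega kA_oA_o^*-e^{-2\pi k/\kappa}.$$

### D. Large multipole number

Now let $L=\ell+\frac12\to\infty$ and $\mu\to\mu_0\in[-1,1]$. For real $w$, the function $\Lambda_L(w)=\lambda_{\ell m}(Lw)/L^2$ tends to the solution $\Lambda_0(w)$ of the standard Bohr–Sommerfeld rule [19],

$$\int\sqrt{\Lambda_0-(aw\sin\theta-\mu_0/\sin\theta)^2}\;d\theta=\pi(1-|\mu_0|).$$

The integral runs over the classically allowed region. For $|\mu_0|=1$, $\Lambda_0$ is the minimum of the potential. The Hellmann–Feynman formula for (3) and the Cauchy–Schwarz inequality give

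$$|d\Lambda_L/dw|\le2a\sqrt{\Lambda_L},\tag{10}$$

so the convergence is locally uniform.

Put $\mathcal R=P^2p^2=(wP-a\mu_0)^2-\Lambda_0\Delta$ and $\mathcal Q=\Lambda_0-(aw-\mu_0)^2$. We say that there is a *single barrier* if, for some $w_c>0$ and all $0<w\le w_c$:

- **(B1)** $\mathcal R$ has exactly two zeros $r_1\le r_2$ in $[r_0,\infty)$, counted with multiplicity, and they coincide precisely at $w=w_c$.
- **(B2)** $\mathcal Q>0$ if $|\mu_0|<1$, and $aw<1$ if $|\mu_0|=1$.

*Every Kerr black hole with $a<M$ has a single barrier, for every $\mu_0$.* In that case

$$\mathcal R=w^2r^4+(a^2w^2-\mu_0^2-\mathcal Q)r^2+2M\Lambda_0r-a^2\mathcal Q.$$

Let $w_c$ be the first $w$ at which $\mathcal R\ge0$ on $[r_0,\infty)$. It is positive because $\Lambda_0(0)=1$, and finite by (10) and $\sup a^2U<1$. For $w\le w_c$ there is a zero in $[r_0,\infty)$.

If (B2) failed, we would have $\mathcal Q\le0$ and $aw\ge|\mu_0|$, so that $\mathcal R>0$ for all $r>0$. Thus (B2) holds and $\mathcal Q\ge0$. Then $\mathcal R$ has a root between $0$ and the inner horizon, endpoints included. The four roots sum to zero, so at most two lie in $[r_0,\infty)$. Finally, $\mathcal R(r_0)\ge0$, and a zero at $r_0$ always has negative slope. This gives (B1).

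We assume a single barrier in the rest of this subsection, and fix any $w_-\in(0,w_c)$.

**Angular eigenvalue.** *For large $L$, $\Lambda_L$ is holomorphic in a fixed complex neighbourhood of $[w_-,w_c]$ and converges there to the continuation of $\Lambda_0$.*

It suffices to work near one point of the interval. If $\mu_0\ne0$, set $\cos\theta=\tanh\tau$. Then

$$S_{\tau\tau}+L^2\tilde p^2S=0,\qquad \tilde p^2=\Lambda\sin^2\theta-(aw\sin^2\theta-\mu)^2.$$

By (B2), $\tilde p^2$ has two simple real zeros or one double zero, and it is negative outside them. The phase $\int\tilde p\,d\tau$ maps the upper side of the real axis to the outside of a half-strip that extends vertically downward, possibly of zero width. Paths that descend along its two sides join $\tau=i\eta$, with $\eta$ small, to $\tau=\pm\infty$. They are progressive for a suitable sign of $\tilde p$, and so are their mirror images.

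Let $S_\pm$ be the solutions (7) started at $\pm i\eta$, and let $S_1,S_2$ decay at $\tau\to\mp\infty$. Evaluating each Wronskian on its path gives

$$\frac{\mathcal W(S_1,S_+)\,\mathcal W(S_2,S_-)}{\mathcal W(S_1,S_-)\,\mathcal W(S_2,S_+)}=-e^{-iL\mathcal I}\big[1+O(L^{-1})\big],\qquad \mathcal I=\oint\tilde p\,d\tau,$$

where the contour surrounds both zeros. At an eigenvalue the left side equals 1.

If $\mu_0=0$, apply (7) to $\sqrt{\sin\theta}\,S$ in the variable $\theta$, with $\tilde p^2=\Lambda-(aw\sin\theta-\mu/\sin\theta)^2$. By (B2), the limiting $\tilde p^2$ is positive on the real axis. The solution $S_+$ started at $i\eta$ therefore reaches $\theta=\pm\pi/2$ along progressive paths in the upper half-plane.

The Frobenius expansions show that $S_+(\theta)-(-1)^mS_+(e^{i\pi}\theta)$ is regular at $\theta=0$. At an eigenvalue, this combination or its derivative vanishes at $\pi/2$ by parity. This again fixes $e^{iL\mathcal I}[1+O(L^{-1})]$ up to a sign, now with $\mathcal I=\int_{-\pi/2}^{\pi/2}\tilde p\,d\theta$ taken above the origin.

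In both cases, continuity shows that a function $\mathcal I+O(L^{-2})$ is constant along the real branch $\Lambda_L(w)$. This function is holomorphic in a fixed neighbourhood in $(w,\Lambda)$. Moreover $\partial\mathcal I/\partial\Lambda\ne0$, because it is proportional to the period of the angular motion. The implicit function theorem continues $\Lambda_L$ to a disc independent of $L$, and Vitali's theorem gives the convergence.

We shall also need one inequality at $w=w_c$. There $p^2\ge0$ everywhere and $p(r_0)\ne0$. Hence $w_c-\mu_0\Omega$ is positive on $[r_0,\infty]$ and at least $\sqrt{\Lambda_0U}$. In particular $w_c>\mu_0\Omega_H$, and (10) gives

$$\frac{dp^2}{dw}\ge2(w_c-\mu_0\Omega)\big(1-a\sqrt U\big)\ge c>0\quad\text{for all } r\ge r_0.\tag{11}$$

**The circuit around the horizon.** *Uniformly in a fixed complex neighbourhood of $[w_-,w_c]$,*

$$F-1=e^{LG_L(w)}\big[1+O(L^{-1})\big],\qquad G_L=-i\oint p\,dx-\frac\pi\kappa(w-\mu\Omega_H),\tag{12}$$

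*where $p$ is evaluated at $\Lambda=\Lambda_L(w)$ and the contour runs clockwise around $r_0$, $r_1$ and $r_2$.*

By Sec. III B and compactness, it suffices to find a progressive path for the limiting parameters at each real $w\in[w_-,w_c]$. Set $\chi(r_2)=0$, $I=\int_{r_1}^{r_2}|p|\,dx$ and $k_0=w-\mu_0\Omega_H$.

Suppose first that $k_0\ne0$, and let $r$ move inward just below the real axis. Then $p$ is positive for $r>r_2$, equals $-i|p|$ between the zeros, and is negative for $r<r_1$. So $\chi$ runs from $+\infty$ to $0$, then to $iI$, and then to $iI+\infty$. The lower side of the axis is mapped to the outside of this half-strip. This remains true for $I=0$.

Choose $X$ large and then $\eta$ small. In the $\chi$-plane follow the polygon with vertices

$$X-i\infty,\quad X-2i\eta,\quad -\eta-i\eta,\quad -\eta+i(I+\eta),\quad X+i(I+2\eta),\quad X+i\Big(I+\frac{\pi|k_0|}{2\kappa}\Big).\tag{13}$$

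The imaginary part increases on every side. In the $r$-plane, the first side lies at large $|r|$, and the next three lie just below the real axis. On the last side $\chi\simeq-(|k_0|/2\kappa)\ln(r-r_0)+\text{const}$. This side therefore makes half a turn below the horizon and ends on the real axis at $r<r_0$.

If $k_0=0$, then $r_1=r_0$ and $\chi\simeq iI-iC\sqrt{r-r_0}$ near the horizon. The third side of (13) already meets the real axis at $r<r_0$, at the point $\chi=-\eta+iI$, and we stop there.

In both cases $p\,dx$ is real on the axis near the end point. By Schwarz reflection, the mirror image of the path, traversed backward, continues it progressively to $r\to+i\infty$.

The complete path carries $\psi_i$ into $\hat\psi_i$. Compared with the direct continuation at large $|r|$, the phase $\chi$ gains $\oint p\,dx$. The factor $p^{-1/2}$ changes sign, because two zeros of $p^2$ are enclosed. Since $\psi_o$ decays on the final ray, (7) gives

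$$\mathcal W(\hat\psi_i,\psi_o)=-2i\omega\,e^{-iL\oint p\,dx}\big[1+O(L^{-1})\big].$$

Together with (6), this proves (12).

The functions $G_L$ converge to a holomorphic function $G_0$. Reading off the increment of $\chi$ from (13), we find for real $w\le w_c$

$$G_0=2I+\frac\pi\kappa(|k_0|-k_0).\tag{14}$$

As a check, (1), (12) and (14) give $\Gamma\simeq\operatorname{sign}(k_0)\,e^{-2LI}$ for $w<w_c$ and $k_0\neq0$. This is the expected tunnelling formula on both sides of the threshold.

Expanding $p^2$ about its double zero and using (11), we obtain

$$G_0(w_c)=0,\qquad \frac{dG_0}{dw}(w_c)=-\frac{\pi\,dp^2/dw}{\sqrt{(p^2)''/2}}<0.\tag{15}$$

## IV. Correspondence between the quasinormal modes and grey-body factors

### A. Exact formula for any multipole number

Fix $\ell$, $m$ and a compact interval of positive frequencies, which may include superradiant ones. No assumption on the shape of the barrier is needed here.

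Attach to $\mathcal P$ a thin corridor that runs up the negative imaginary axis, passes around the origin, and follows the positive real axis over the chosen interval. This gives a simply connected domain $\mathcal D$. By Secs. II and III C, $\lambda_{\ell m}$ is holomorphic on its closure. The part of $\mathcal D$ with $\operatorname{Re}\omega<0$ lies behind the usual branch cut.

Let $\zeta(\omega)$ map $\mathcal D$ conformally onto $\operatorname{Re}\zeta>0$, fixing infinity. Schwarz reflection in the variable $\xi$ gives $\zeta=c\,\xi+O(1)$ at infinity, and we normalize $c=1$. The domain and the map depend only on $a$, $r_0$, $\ell$, $m$ and the interval. They do not involve the functions $R_N$ and $R_B$.

Let $\zeta_n$ be the images of those quasinormal frequencies, and of their complex conjugates, that lie in $\mathcal D$, counted with multiplicity. Using principal branches, define

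$$Q_t(\zeta)=e^{-\sqrt\zeta}\Big(1-\frac{it}\zeta\Big)^{\alpha\zeta},\qquad \alpha=\frac1{\sqrt{\ln t}}.\tag{16}$$

**First result.** *For any $\eta>0$ and any $\zeta\ne\zeta_n$ with $\operatorname{Re}\zeta>\eta$,*

$$\boxed{\;\frac{d}{d\zeta}\ln\frac{1-e^{-2\pi k/\kappa}}{\Gamma}=\lim_{t\to\infty}\sum_{\operatorname{Re}\zeta_n>\eta}\frac{Q_t(\zeta_n)}{Q_t(\zeta)}\,\frac1{\zeta-\zeta_n}\;}\tag{17}$$

*The sum converges absolutely for each $t$. The integration constant is fixed, because the ratio under the logarithm tends to 1 as $\operatorname{Im}\zeta\to+\infty$ at fixed $\operatorname{Re}\zeta$.*

To prove this, note that the left side is $f=d\ln F/d\zeta$. By (5), its poles are the $\zeta_n$, with residues equal to their multiplicities. We need three estimates.

First, (9) gives $\ln|F|\le C(1+|\zeta|)$. In the disc variable $\sigma=(\zeta-1)/(\zeta+1)$ this reads $\ln|F|\le C/(1-|\sigma|)$. Jensen's formula bounds the number of zeros in $|\sigma|\le\varrho$ by $C(1-\varrho)^{-2}$. The differentiated Poisson–Jensen formula bounds the area integral of $|d\ln F/d\sigma|$ over this disc by $C(1-\varrho)^{-3}$.

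The set $\operatorname{Re}\zeta\ge\eta$, $|\zeta|\le R$ lies in such a disc with $1-\varrho=c/R^2$. So the number of $\zeta_n$ in this set and the area integral of $|f|$ grow at most as powers of $R$. By Fubini's theorem there is a line $\operatorname{Re}\zeta'=\eta'$, with $\eta<\eta'<\operatorname{Re}\zeta$, on which $|f|(1+|\zeta'|)^{-d}$ is integrable for some $d$. There is also a sequence of expanding arcs on which $\int|f|\,|d\zeta'|$ grows at most polynomially.

Second, (9) and Cauchy's inequality give $|f(\zeta')|\le Ce^{-c\operatorname{Im}\zeta'}$ for $\eta\le\operatorname{Re}\zeta'\le\eta'$ and large positive $\operatorname{Im}\zeta'$. In that part of the strip $F$ has no zeros.

Third, $-\pi<\arg(1-it/\zeta')<0$. In the same strip, therefore,

$$|Q_t(\zeta')|\le C\,t^{\alpha\eta'}\exp\Big[\pi\alpha\max(\operatorname{Im}\zeta',0)-\sqrt{|\zeta'|/2}\Big],\tag{18}$$

whereas $|Q_t(\zeta)|\ge c\,t^{\alpha\operatorname{Re}\zeta}$ at the fixed point $\zeta$.

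Now integrate $f(\zeta')Q_t(\zeta')/[(\zeta'-\zeta)Q_t(\zeta)]$ along the line, and close the contour to the right with the arcs. At fixed $t$ we have $Q_t=O(e^{-\sqrt{|\zeta'|/2}})$. Hence the arcs do not contribute, and the sum of residues converges absolutely. The difference between $f(\zeta)$ and the sum in (17) consists of the line integral and the terms with $\eta<\operatorname{Re}\zeta_n\le\eta'$.

Since $\alpha\to0$, the decay of $f$ compensates the growing exponential in (18) for large $t$. Both contributions are then bounded by

$$C\,t^{-\alpha(\operatorname{Re}\zeta-\eta')}=C\exp\big[-(\operatorname{Re}\zeta-\eta')\sqrt{\ln t}\,\big],$$

which tends to zero. This proves (17). The normalization follows from (9).

In particular, two black holes of our class with the same $a$, $r_0$, $\kappa$ and the same points $\zeta_n$ have identical $\Gamma_{\ell m}(\omega)$. Neither the residues of the Green function nor the discontinuity across the cut is needed.

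### B. Formula with a finite number of overtones

We return to the setting of Sec. III D. By (12), $F-1$ has no zeros in a fixed complex neighbourhood of $[w_-,w_c]$. The equation $e^{2\pi i\mathcal K}=F-1$ therefore defines a holomorphic function $\mathcal K$ there, with $i\mathcal K$ real on the real axis and $2\pi i\mathcal K/L\to G_0$ uniformly.

By (15), for large $L$ the function $\mathcal K/L$ is one-to-one on a fixed small disc about $w_c$, and its image contains a fixed disc about zero. The zeros of $F$ in the first disc are the points where $\mathcal K$ is a half-integer. Positive half-integers correspond to the lower half-plane.

These lower zeros belong to $J$ and not to $J^*$. Otherwise there would be a mode with $\operatorname{Im}\omega>0$ in the disc, decaying at both ends of the real line. Equation (2) would then give $\int\operatorname{Im}(p^2)|\psi|^2dx=0$. But (11) implies $\operatorname{Im}p^2>0$ for all $r$ in the upper half of a small disc.

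Thus the quasinormal frequencies near $Lw_c$, ordered by damping, obey exactly

$$\mathcal K(\omega_n)=n+\tfrac12,\qquad \mathcal K(\bar\omega_n)=-n-\tfrac12,\qquad 0\le n\le\epsilon L,\tag{19}$$

for a small fixed $\epsilon>0$. They are the ordinary fundamental mode and overtones of the photon-sphere family. Since the inverse of $\mathcal K$ has bounded derivative, $|\omega_n-\operatorname{Re}\omega_0|\le C(n+1)$.

Choose $w_+>w_c$ close to $w_c$ and a large number $\nu$, both independent of $L$, and set

$$z=\frac{Y^\nu-1}{Y^\nu+1},\qquad Y=\frac{(w-w_-)(w_+-w_c)}{(w_+-w)(w_c-w_-)}.$$

This maps the thin lens $|\arg Y|<\pi/(2\nu)$, with tips at $w_\pm$, onto the unit disc. We choose $w_+$ and $\nu$ so that (12) holds on the closed lens. Let $z_n$ be the image of $\omega_n/L$, put $z_{-1-n}=\bar z_n$, and define

$$\boxed{\;\Gamma_N=\frac{1-e^{-2\pi(\omega-m\Omega_H)/\kappa}}{1+e^{2\pi i\mathcal K_N}},\qquad \mathcal K_N=\sum_{n=-N}^{N-1}\Big(n+\frac12\Big)\prod_{\substack{j=-N\\ j\ne n}}^{N-1}\frac{z-z_j}{z_n-z_j}\;}\tag{20}$$

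**Second result.** *Assume a single barrier, and let $\omega/L$ lie in a compact subinterval of $(w_-,w_+)$. There are constants $C$, $\epsilon>0$ and $q<1$ such that, for all large $L$ and all $1\le N\le\epsilon L$,*

$$\Big|\ln\frac{\Gamma_N}{\Gamma}\Big|\le CLq^{2N}.\tag{21}$$

*If $|\omega-\operatorname{Re}\omega_0|$ stays bounded, then also*

$$\Big|\ln\frac{\Gamma_N}{\Gamma}\Big|\le C^N(N!)^2L^{1-2N},\tag{22}$$

*and in this case $z$ may be replaced by $\omega$ in (20).* At $\omega=m\Omega_H$ the ratio is understood by continuity.

To prove this, observe that by (19), $\mathcal K_N$ is the Lagrange polynomial of $\mathcal K$ in the variable $z$. Since $|\mathcal K|\le CL$ in the unit disc, Hermite's remainder formula gives

$$|\mathcal K-\mathcal K_N|=\bigg|\frac1{2\pi i}\oint\frac{\mathcal K(z')\,dz'}{z'-z}\prod_{j=-N}^{N-1}\frac{z-z_j}{z'-z_j}\bigg|\le\frac{CL}{1-|z|}\prod_{j=-N}^{N-1}\frac{|z-z_j|}{1-|z_j|}.\tag{23}$$

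On the chosen interval $|z|\le\varrho<1$. For small $\epsilon$ and large $L$, all $|z_j|$ are smaller than any prescribed $\delta$. Each factor is then at most $q=(\varrho+\delta)/(1-\delta)$, which is less than 1 for small $\delta$.

If $|\omega-\operatorname{Re}\omega_0|$ is bounded, each of the two factors belonging to the $n$th mode is at most $C(n+1)/L$. In this case the same estimate applies on a small disc about $w_c$, with a coordinate linear in $\omega$.

Finally, the interpolation data are symmetric under conjugation, so $i\mathcal K_N$ is real for real $z$. The derivative of $\ln(1+e^y)$ lies between 0 and 1 for real $y$. Therefore $|\ln(\Gamma_N/\Gamma)|\le2\pi|\mathcal K-\mathcal K_N|$, and (21) and (22) follow.

With $z$ replaced by $\omega$, the first two members of (20) are, for real $\omega$,

$$i\mathcal K_1=\frac{\omega-\operatorname{Re}\omega_0}{2\operatorname{Im}\omega_0},\qquad i\mathcal K_2=i\mathcal K_1+|\omega-\omega_0|^2\Big(\operatorname{Re}\beta+\operatorname{Im}\beta\,\frac{\omega-\operatorname{Re}\omega_1}{\operatorname{Im}\omega_1}\Big),$$

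where

$$\beta=\frac{\frac32i-i\mathcal K_1(\omega_1)}{(\omega_1-\omega_0)(\omega_1-\bar\omega_0)}.$$

At $\omega=\operatorname{Re}\omega_0$, the leading part of the correction is $-(\operatorname{Re}\omega_0-\operatorname{Re}\omega_1)/(16\operatorname{Im}\omega_0)$, in agreement with [1, 2].

The bounds have the following consequences.

1. Near the top of the barrier, $N=1$ proves the eikonal correspondence of [2], and $N=2$ attains the order $O(\ell^{-3})$ stated there. Each further overtone gains two more powers of $\ell$.
2. With $N=\lfloor\epsilon L\rfloor$, the relative error is $O(e^{-c\ell})$, smaller than any power of $1/\ell$.
3. Since $w_-$ is arbitrary, (21) covers every fixed positive value of $\omega/L$ in the superradiant range. The amplification there is exponentially small, yet $O(\ln\ell)$ overtones give it with a relative error that tends to zero.
4. The Hawking occupation number obtained from (20) is $e^{-2\pi k/\kappa}/(1+e^{2\pi i\mathcal K_N})$. It is positive, is smooth at $\omega=m\Omega_H$, and has the same relative accuracy.

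## V. Conclusions

The correspondence between grey-body factors and quasinormal modes holds beyond the WKB approximation and includes superradiant waves. Once the thermal factor in (1) is separated, the rest of the grey-body factor is fixed by the quasinormal spectrum. Equation (17) makes this explicit for every $\ell$ and $m$, which answers the main question of [2] for the class of metrics studied there. Equation (20) gives all orders of the eikonal correspondence in closed form, with an error bound that remains valid in the superradiant range. Both results apply to all non-extremal Kerr black holes.

The two formulas have different limitations. The exact one needs the frequencies behind the branch cut, and the convergence we have proved in $t$ is very slow, so it is not a practical algorithm. The finite one uses only ordinary overtones, but its bounds are proved for large $\ell$. We have not evaluated its constants or the admissible values of $w_+$ and $\nu$, which depend on the metric and on $\mu_0$. We have made no numerical tests and claim no particular accuracy for (20) at low $\ell$.

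It remains open whether the frequencies on the physical sheet alone determine $\Gamma$ at fixed $\ell$. Extremal horizons and fields of nonzero spin also require a separate analysis.
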